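\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\IS}{\mathsf{IS}}
\newcommand{\Sub}{\textup{\texttt{Subsample}}}
\newcommand{\Anch}{\textup{\texttt{Find-Anchors}}}
\newcommand{\Learn}{\textup{\texttt{Learn}}}

\title{Learning DNFs with terms of similar length\\ via independent set queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider distribution-free learning of an $s$-term DNF formula over $n$ variables with
membership queries. The \emph{spread} $\Delta$ of a formula is the length of its longest term
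minus the length of its shortest. Our main result is a learning algorithm with running time
$n^{O(\log s+\sqrt{\Delta\log s})}$, no matter how long the terms are. It also works in the
model of exact learning. Alman, Nadimpalli, Patel and Servedio \cite{ANPS25a} had obtained time
$\exp(\log^{O(1)}(ns))$ for $\Delta=0$. In that case our bound is $n^{O(\log s)}$, and we show
that this exponent is optimal for $s=n$, assuming that secure signatures exist and that juntas
are hard to learn. The algorithm treats the terms as edges of a hypergraph, and its subsampling resembles the
critical-threshold sampling that Chen, Levi and Waingarten \cite{CLW20} developed for
independent set queries.
\end{abstract}

\section{Introduction}

The problem of this paper is to learn an unknown DNF formula $f=T_1\vee\dots\vee T_s$ over
$\{0,1\}^n$. The learner receives labelled examples from an arbitrary unknown distribution, and
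it may make \emph{membership queries}, which return $f(x)$ at points $x$ of its choice. The
problem goes back to Valiant \cite{Val84}, who solved it in polynomial time for monotone
formulas. Jackson \cite{Jac97} did the same for arbitrary formulas under the uniform
distribution. For arbitrary formulas and distributions, the best bound we know for $s=\poly(n)$
is the $2^{\widetilde O(n^{1/3})}$ of Klivans and Servedio \cite{KS04}.\footnote{The notation
$\widetilde O$ hides factors polylogarithmic in $n$ and $s$. Logarithms are to base $2$, and
$\log s$ is to be read as $\log(2s)$ in asymptotic bounds.} They also obtain time
$n^{O(\sqrt k\log s)}$ when every term has at most $k$ literals. Neither algorithm makes
queries. In fact, Angluin and Kharitonov \cite{AK95} showed that if secure signatures exist,
then membership queries do not help with general DNFs.

Queries do help for subclasses. Formulas with few terms can be learned in time
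$\poly(n)\cdot2^{\widetilde O(\sqrt s)}$ \cite{ANPS25b}. Closest to our work, Alman,
Nadimpalli, Patel and Servedio \cite{ANPS25a} used a theory of locally mixing random walks to
learn formulas in which \emph{all terms have the same length}, in time
$\exp(\log^{O(1)}(ns))$. Their result leaves two questions. What is the true complexity of this
class, and could it be polynomial? And what happens when the lengths are only approximately
equal, say all between $n/2$ and $n/2+\sqrt n$?

Monotone formulas suggest a way to approach these questions. A monotone DNF is a hypergraph, and
a membership query asks whether a set of vertices is independent. The difference between the
largest and smallest edge size is known to control the cost of recovering a hypergraph from such
queries \cite{AC06}; see also \cite{BHW22}. We show that a general DNF comes with an approximate
independent set oracle, similar to the exact one used in \cite{CLW20} for estimating the number of edges of
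a graph.

\subsection{Our results}

The \emph{spread} of a DNF is $\max_i|T_i|-\min_i|T_i|$. The learner is given upper bounds $s$
and $\Delta$ on the number of terms and the spread. We state the upper bounds for exact learning
from membership and equivalence queries. By Angluin's simulation \cite{Ang88} they also hold for
distribution-free PAC learning with membership queries, with an extra factor of
$\poly(1/\epsilon,\log(1/\delta))$ for error $\epsilon$ and failure probability $\delta$.

\begin{theorem}[Upper bound]\label{thm:main}
There is a randomized algorithm that exactly learns every $s$-term DNF of spread at most
$\Delta$ over $n$ variables, from membership and equivalence queries, in expected time
\[ n^{O(\log s+\sqrt{\Delta\log s})}. \]
\end{theorem}

A formula whose terms have at most $\Delta$ literals has spread at most $\Delta$. So
Theorem~\ref{thm:main} extends the bound of \cite{KS04} for short terms to terms of any length,
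with the spread in place of the length. For $s=\poly(n)$, it improves on
$2^{\widetilde O(n^{1/3})}$ whenever $\Delta\le n^{2/3-\Omega(1)}$. In the example above it
gives $2^{\widetilde O(n^{1/4})}$. The hypotheses in Theorem~\ref{thm:main} are threshold
circuits. For $\Delta=O(\log s)$, the same running time is possible with DNF hypotheses.

\begin{theorem}[DNF hypotheses]\label{thm:dnf}
The same class can be learned exactly in expected time $n^{O(\Delta+\log s)}$ by an algorithm
whose equivalence queries are DNFs.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
Suppose that there are signatures secure against quasi-polynomial-size circuits, and that
functions of $\lceil\log\nu\rceil$ out of $\nu$ variables cannot be learned from random examples
in time $\nu^{o(\log\nu)}$ (Assumptions A and B in Section~\ref{sec:lower}). Then no algorithm
PAC learns $n$-term DNFs of spread $0$ over $n$ variables, with membership queries, in time
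$n^{o(\log n)}$.
\end{theorem}

Under these assumptions the first question is settled: for polynomially many terms of equal
length, the complexity is $n^{\Theta(\log n)}$. The same holds for every spread $O(\log n)$.
Theorems~\ref{thm:main} and~\ref{thm:dnf} are unconditional. We do not prove a matching lower
bound for larger spreads, where an improvement would also improve the known bound for formulas
with short terms.

\subsection{Overview of techniques}

We begin with the lower bound, which explains where the exponent $\log s$ comes from.

\subsubsection{Lower bound}

A short term can be split into terms of length $\lceil\log n\rceil$, at the price of a factor
$O(n)$ in the number of terms. So formulas of spread $0$ can express both a junta and the
statement that a signature fails to verify. We take the disjunction of the two. A membership
query then returns a value that the learner could have predicted, unless it contains a forgery.
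This is the argument of \cite{AK95}. We only add the observation that it can be carried out with
terms of equal length.

\subsubsection{Upper bound}

View the $2n$ literals as vertices and the terms as edges. To test whether a partial assignment
contains an edge, evaluate $f$ on a few random completions of it. If all of them are positive,
then with high probability some term misses at most $\ell\approx\log s$ literals. This gives an
independent set oracle with slack $\ell$.

Three features of our approach have parallels in \cite{CLW20}. The main one is to query random sets at a \emph{critical
threshold}, the density at which a first-moment bound removes the interfering edges and the
queries are still affordable. The second is to use a separate method for whatever cannot be
removed at that density. There, this is the high-degree vertices; here, it is the terms that lie
close to the one we want. The third is to work with an idealized oracle that has slack, and to
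simulate it consistently from one random string.

\paragraph{A first plan.}
Let $x$ be a positive example satisfying an unknown term $T$ of length $k$. Keep each literal of
$x$ with probability $q$. The resulting set contains $T$ with probability $q^k$. The oracle calls
it dependent with probability at most about $s\,n^{\ell}q^{k-\Delta-\ell}$. Both numbers may be
exponentially small, but their ratio does not depend on $k$. We therefore lower the density
gradually along a binary tree, and prune every node that the oracle calls independent. At
$q=1/(2n)$ some leaf is likely to equal $T$. This costs $n^{O(\Delta+\ell)}$ and proves
Theorem~\ref{thm:dnf}.

The tree follows the pattern of recursive contraction \cite{KS96}. Meeks \cite{Mee19} used a
related oracle-pruned tree, with $2^k$ children per node, to list witnesses of size $k$.

\paragraph{A second plan.}
To avoid paying $\Delta$ in the exponent, we stop much earlier. Let $w=\Delta+\ell$ and
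$h\approx\sqrt{w\ell}$. Our critical threshold is $q=2^{-h/w}$, where $q^{-w}$ is only $2^h$. At
this density, every term that differs from $T$ in $\Omega(w)$ literals has lost more than $h$ of
them. Terms close to $T$ may survive, and we give up on separating them from $T$. Instead we
find \emph{one} term close to $T$, which we call an anchor.

Finding it takes some care, because the slack lets shorter terms pass the oracle without being
present. A pigeonhole argument gives a term that misses at most $h$ literals and has no much
shorter term nearby. The first plan recovers that term in time $n^{O(h)}$.

Finally, a point close to the anchor violates only $O(w)$ literals of $T$. On such points $T$ is
approximated by a polynomial of degree $O(h)$, and Winnow can combine these polynomials. The use
of approximating polynomials is from \cite{KS04}. Multiplying monomials by a gate is from
\cite{HS07} and \cite{ANPS25b}, and the latter also finds gates by membership queries and feeds
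them to Winnow. Random perturbation is used to remove distant terms in \cite{ANPS25a}.

\section{Preliminaries}

We assume $n\ge2$. A \emph{restriction} is a set of literals that does not contain both a
variable and its negation. There are $3^n$ restrictions. We regard terms and points of
$\{0,1\}^n$ as restrictions. Thus $x$ satisfies $T$ exactly when $T\subseteq x$, and
$|T\setminus x|$ is the number of literals of $T$ that $x$ violates.

An \emph{equivalence query} presents a circuit. The answer is either that it computes $f$, or a
counterexample, which may be chosen adversarially. Our learners first ask whether $f\equiv1$, so
we may assume that no term is empty. Fix a representation of $f$ with at most $s$ terms and
spread at most $\Delta$. A ``term'' always means a term of this representation. Set
\[
\ell=\lceil\log(2s)\rceil,\qquad w=\Delta+\ell,\qquad
h=\big\lceil\sqrt{w\ell}\,\big\rceil,\qquad R=17w .
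\]
Then $\ell\le h\le w$, $\ w\ell\le h^2$, and $h=O(\log s+\sqrt{\Delta\log s})$.

\begin{definition}[Approximate independent set oracle]
A map $\IS$ from restrictions to the two answers ``dependent'' and ``independent'' is
\emph{valid} for $f$ if the following hold for every restriction $\rho$.
\begin{enumerate}
\item If $\rho$ contains a term, then $\IS(\rho)$ is ``dependent.''
\item If $\IS(\rho)$ is ``dependent,'' then $|T\setminus\rho|\le\ell$ for some term $T$.
\end{enumerate}
\end{definition}

\begin{definition}[Anchor]
A restriction $A$ is an \emph{anchor} for a term $T$ if $|A\setminus T|\le R$ and
$|T\setminus A|\le R$.
\end{definition}

\subsection{Approximating polynomials and Winnow}

We use two known results. The first is the symmetrized form of the small-error approximation of
OR.

\begin{fact}[\cite{BCWZ99,dW08}]\label{fact:poly}
There is an absolute constant $C_1$ such that for every integer $r\ge1$ and every
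$\eta\in[2^{-r},1/3]$, some real univariate polynomial $p$ of degree at most
$\min\{r,C_1\sqrt{r\log(1/\eta)}\}$ satisfies $|p(0)-1|\le\eta$ and $|p(i)|\le\eta$ for
$i=1,\dots,r$.
\end{fact}

\begin{fact}[Winnow \cite{Lit88,Lit89}]\label{fact:winnow}
There is an absolute constant $C_2$ and a deterministic online algorithm with the following
property. It is given features $\phi_1,\dots,\phi_N:\{0,1\}^n\to\{0,1\}$ and a number $W\ge1$,
and it predicts with threshold functions of the features. Suppose some $u\in\mathbb R^N$ with
$\|u\|_1\le W$ satisfies $\sum_iu_i\phi_i(x)\ge1$ on every positive example $x$ in the sequence
and $\sum_iu_i\phi_i(x)\le-1$ on every negative one. Then the algorithm makes at most
$C_2W^2\log(2N)$ mistakes. Its time per example is polynomial in $N$, $W$ and the number of
mistakes so far, apart from evaluating the features.
\end{fact}

\section{Upper bound}

We prove Theorems~\ref{thm:main} and~\ref{thm:dnf} in this section. The procedures below access
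$f$ through an oracle $\IS$, which is supplied by the next lemma. Its proof is in
Section~\ref{sec:sim}.

\begin{lemma}[Simulation of the oracle]\label{lem:sim}
Given a uniformly random string of $O(n^2)$ bits, one can define a map $\IS$ that is valid for
$f$ with probability at least $3/4$. Each value of $\IS$ can be computed with $2n+2$ membership
queries in time $\poly(n)$.
\end{lemma}

\subsection{Reduction to finding anchors}

\begin{lemma}[Finding anchors]\label{lem:anchor}
There is a randomized procedure $\Anch(x)$ with access to $\IS$ that always runs in time
$n^{O(h)}$ and outputs a list of restrictions. If $\IS$ is valid and $T$ is a term satisfied by
$x$, then with probability at least $1/2$ the list contains an anchor for $T$.
\end{lemma}

We first show how anchors are used. Let $p$ be the polynomial of Fact~\ref{fact:poly} for $r=2R$
and $\eta=1/(8s)$. These values are admissible because $8s\le2^{\ell+2}\le2^{2R}$. Let
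$d=\min\{2R,\lfloor C_1\sqrt{2R\log(8s)}\rfloor\}$, so that $\deg p\le d=O(h)$. Put
$W=10s(2n+1)^d$.

For a set $\calA$ of restrictions, let $\Phi(\calA)$ consist of the constant function $1$ and the
features
\[
\phi_{A,C}(x)=\mathbf 1\big[\,|A\setminus x|\le R\,\big]\cdot\mathbf 1[\,C\subseteq x\,],
\]
where $A\in\calA$ and $C$ is a restriction with $|C|\le d$. Call a term \emph{anchored} if
$\calA$ contains an anchor for it.

\begin{lemma}\label{lem:margin}
There is a linear combination $G$ of the features in $\Phi(\calA)$, with coefficients of total
absolute value at most $W$, such that $G(x)\le-1$ whenever $f(x)=0$, and $G(x)\ge1$ whenever $x$
satisfies an anchored term.
\end{lemma}

\begin{proof}
For each anchored term $T$, choose an anchor $A\in\calA$ and define
\[
P_T(x)=\mathbf 1\big[\,|A\setminus x|\le R\,\big]\cdot p\big(|T\setminus x|\big).
\]
If $x$ satisfies $T$, then $|A\setminus x|\le|A\setminus T|\le R$, so $P_T(x)=p(0)\ge1-\eta$.
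Suppose $x$ does not satisfy $T$. Then either the indicator is $0$, or
$1\le|T\setminus x|\le|T\setminus A|+|A\setminus x|\le2R$. In both cases $|P_T(x)|\le\eta$.

Hence the sum $P$ of the $P_T$ is at most $1/8$ when $f(x)=0$, and at least $7/8$ when $x$
satisfies an anchored term. So $G=4P-2$ has the required values.

It remains to bound the coefficients. Newton's formula gives
\[
p(z)=\sum_{j=0}^dc_j\binom zj,\qquad c_j=\sum_{i=0}^j(-1)^{j-i}\binom ji p(i).
\]
Since $d\le2R$, each $|p(i)|$ here is at most $2$, and so $|c_j|\le2^{j+1}$. The number
$\binom{|T\setminus x|}{j}$ counts the $j$-subsets of $T$ all of whose literals are violated by
$x$. It is therefore a sum of at most $n^j$ indicators $\mathbf 1[C\subseteq x]$ with $|C|=j$.
Thus $P_T$ is a combination of features with total weight at most
$\sum_{j\le d}2(2n)^j\le2(2n+1)^d$. The total weight of $G$ is at most $8s(2n+1)^d+2\le W$.
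\end{proof}

There are at most $1+9^n$ features, whatever $\calA$ is. So we can fix an integer
$M=O(nW^2)=n^{O(h)}$ that is at least the mistake bound of Fact~\ref{fact:winnow} for every
$\Phi(\calA)$.

\begin{framed}
\noindent Algorithm $\Learn$

\noindent\textbf{Input:} $n,s,\Delta$, and membership and equivalence queries to $f$.\\
\textbf{Output:} A circuit computing $f$, or ``fail.''
\begin{enumerate}
\item Draw $\IS$ as in Lemma~\ref{lem:sim}, and set $\calA=\emptyset$.
\item Repeat the following \emph{epoch} $s+1$ times.
\begin{enumerate}
\item Start Winnow afresh on $\Phi(\calA)$ with parameter $W$. Submit its hypotheses as
equivalence queries and give it the counterexamples. If a hypothesis is accepted, return it.
Stop after $M+1$ counterexamples.
\item For each positive counterexample $x$ of this epoch, run $\Anch(x)$ independently $\ell+1$
times, and add all outputs to $\calA$.
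\end{enumerate}
\item Return ``fail.''
\end{enumerate}
\end{framed}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemmas~\ref{lem:sim} and~\ref{lem:anchor}]
The algorithm calls $\Anch$ at most $(s+1)(M+1)(\ell+1)=n^{O(h)}$ times. So $\calA$ and
$\Phi(\calA)$ always have size $n^{O(h)}$, and the total time is $n^{O(h)}$.

Suppose that $\IS$ is valid, and consider an epoch with $M+1$ counterexamples. By
Fact~\ref{fact:winnow} and Lemma~\ref{lem:margin}, one of them is positive and satisfies no
anchored term. Fix the first such $x$ and a term $T$ that it satisfies. Step 2(b) uses fresh
randomness, so it anchors $T$ except with probability $2^{-(\ell+1)}\le1/(4s)$.

Therefore, with probability at least $1-1/4-s/(4s)=1/2$, the oracle is valid and each of the
first $s$ epochs either returns or anchors a new term. If none of them returns, then all terms
are anchored in the last epoch. That epoch has at most $M$ counterexamples, so it returns.

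A returned circuit is always correct. We repeat $\Learn$ until it does not fail, which takes at
most two runs in expectation.
\end{proof}

\subsection{Subsampling with an approximate oracle}

Both Lemma~\ref{lem:anchor} and Theorem~\ref{thm:dnf} rest on the next lemma. For
$T\subseteq\rho$, let $\rho_{T,q}$ be the random restriction that contains $T$ and contains each
literal of $\rho\setminus T$ independently with probability $q$. The lemma lets us reach typical
values of $\rho_{T,q}$ without knowing $T$.

\begin{lemma}[Subsampling]\label{lem:sub}
There is a randomized procedure $\Sub(\rho,k,g,\lambda)$ with access to $\IS$. Its inputs are a
restriction $\rho$, integers $k\in[n]$ and $g\ge0$, and a number $0<\lambda\le\log(2n)$. It
always runs in time $n^{O(\ell)}\,2^{\lambda(g+\ell)}$ and outputs a list of subsets of $\rho$.
Suppose that $\IS$ is valid, that $T\subseteq\rho$ is a term with $|T|=k$, and that
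\begin{enumerate}
\item[(i)] every term $T'$ with $|T'\setminus\rho|\le\ell$ has $|T'|\ge k-g$;
\item[(ii)] $\calG$ is a family of restrictions with $\Pr[\rho_{T,q}\in\calG]\ge1/2$ for all
$0<q\le2^{-\lambda}$.
\end{enumerate}
Then with probability at least $3/4$ the list contains a member of $\calG$.
\end{lemma}

The proof is in Section~\ref{sec:subproof}. One special case is used twice. If
$\lambda=\log(2n)$, then (ii) holds for $\calG=\{T\}$, because
\begin{equation}\label{eq:exact}
\Pr[\rho_{T,q}\ne T]\le nq\le1/2\qquad\text{for all }q\le1/(2n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dnf} assuming Lemmas~\ref{lem:sim} and~\ref{lem:sub}]
Draw $\IS$ and start with $\calA=\emptyset$. Use the disjunction of the members of $\calA$ as the
equivalence query. On a negative counterexample, delete all members of $\calA$ that it satisfies.
On a positive counterexample $x$, run $\Sub(x,k,\Delta,\log(2n))$ independently $\ell+1$ times
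for each $k\in[n]$, and add all outputs to $\calA$. On the $(s+1)$st positive counterexample,
start over with a new oracle.

Each attempt adds $n^{O(\Delta+\ell)}$ restrictions, and each negative counterexample deletes at
least one. So an attempt takes time $n^{O(\Delta+\ell)}$.

Terms of $f$ are never deleted. A positive counterexample satisfies some term $T\notin\calA$.
For $k=|T|$, condition (i) holds with $g=\Delta$, and (ii) holds by \eqref{eq:exact}. So if $\IS$
is valid, $T$ is added except with probability at most $1/(4s)$. Hence, with probability at least
$1/2$, the attempt sees at most $s$ positive counterexamples and ends with an accepted
hypothesis.
\end{proof}

\subsection{Finding anchors}

For restrictions $F$ and $B$, let $F[B]$ consist of $B$ and those literals of $F$ whose negations
are not in $B$. This is again a restriction.

\begin{framed}
\noindent Procedure $\Anch(x)$

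\noindent\textbf{Input:} A point $x\in\{0,1\}^n$ and access to $\IS$.\\
\textbf{Output:} A list of restrictions.
\begin{enumerate}
\item For each $k\in[n]$, run $\Sub(x,k,\Delta,h/w)$. Let $\mathcal F$ be the union of the
outputs.
\item For each $F\in\mathcal F$, each restriction $B$ with $|B|\le h$, and each $k^*\in[n]$, run
$\Sub(F[B],k^*,h,\log(2n))$. Return the union of the outputs.
\end{enumerate}
\end{framed}

Fix a term $T\subseteq x$. Say that a restriction $F$ is \emph{good} if $T\subseteq F$ and every
term $T'$ with $|T'\setminus F|\le h$ satisfies $|T'\setminus T|\le16w$. The first of the next
two lemmas shows that step 1 samples at the right density. The second provides a target for
step 2.

\begin{lemma}\label{lem:far}
If $q\le2^{-h/w}$, then $x_{T,q}$ is good with probability at least $1/2$.
\end{lemma}

\begin{proof}
Write $F=x_{T,q}$. Since $1-2^{-y}\ge y/2$ for $y\in[0,1]$, we have $1-q\ge h/(2w)$. Let $T'$ be
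a term with $|T'\setminus T|>16w$. The literals of $T'\setminus T$ are absent from $F$
independently, each with probability at least $1-q$. (Those outside $x$ are always absent.) So
$|T'\setminus F|$ is a sum of independent indicators with mean $\mu\ge8h$. By the Chernoff bound,
\[
\Pr\big[\,|T'\setminus F|\le h\,\big]\le\Pr\big[\,|T'\setminus F|\le\mu/2\,\big]
\le e^{-\mu/8}\le e^{-h}\le2^{-\ell}\le\frac1{2s}.
\]
A union bound over the terms completes the proof.
\end{proof}

\begin{lemma}\label{lem:stair}
If $F$ is good, then there is a term $T^*$ such that, with $B=T^*\setminus F$,
\begin{enumerate}
\item[(a)] $|B|\le h$ and $T^*\subseteq F[B]$;
\item[(b)] every term $T'$ with $|T'\setminus F[B]|\le\ell$ has $|T'|\ge|T^*|-h$;
\item[(c)] $T^*$ is an anchor for $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge0$, let $a_j$ be the least length of a term $T'$ with $|T'\setminus F|\le j\ell$. Since
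$T\subseteq F$ and the spread is at most $\Delta$,
\[ |T|\ge a_0\ge a_1\ge\dots\ge|T|-\Delta . \]
The sequence cannot drop by more than $h$ at each of its first $\lfloor\Delta/h\rfloor+1$ steps.
So $a_{j+1}\ge a_j-h$ for some $j\le\Delta/h$. Let $T^*$ be a term attaining $a_j$.

For (a), we have $|B|\le j\ell\le w\ell/h\le h$. No literal of $T^*\cap F$ has its negation in
$B$, because $T^*$ is a restriction. Hence $T^*\subseteq F[B]$.

For (b), note that $F[B]\subseteq F\cup B$. So $|T'\setminus F[B]|\le\ell$ implies
$|T'\setminus F|\le\ell+|B|\le(j+1)\ell$. It follows that $|T'|\ge a_{j+1}\ge|T^*|-h$.

For (c), goodness of $F$ and (a) give $|T^*\setminus T|\le16w$. Then
$|T\setminus T^*|=|T^*\setminus T|+|T|-|T^*|\le16w+\Delta\le R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:anchor} assuming Lemma~\ref{lem:sub}]
Each call in step 1 takes time $n^{O(\ell)}2^{(h/w)(\Delta+\ell)}=n^{O(\ell)}2^h$, so
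$|\mathcal F|=n^{O(h)}$. There are at most $(2n+1)^h$ choices of $B$, and each call in step 2
takes time $n^{O(\ell)}(2n)^{h+\ell}$. The total time is $n^{O(h)}$.

Now let $\IS$ be valid. Consider the call in step 1 with $k=|T|$. Condition (i) of
Lemma~\ref{lem:sub} holds because the spread is at most $\Delta$. Condition (ii) holds for the
family of good restrictions, by Lemma~\ref{lem:far}. So $\mathcal F$ contains a good $F$ with
probability at least $3/4$.

Fix such an $F$, take $T^*$ and $B$ from Lemma~\ref{lem:stair}, and consider the call in step 2
with this $F$, this $B$, and $k^*=|T^*|$. By (a), this call is made and its input contains
$T^*$. Condition (i) is (b), and condition (ii) for $\calG=\{T^*\}$ is \eqref{eq:exact}. So the
call outputs $T^*$ with probability at least $3/4$, and $T^*$ is an anchor by (c). The overall
success probability is at least $9/16$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sub}}\label{sec:subproof}

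Set
\[
L=\lceil k\lambda\rceil,\qquad \pi=2^{-1/k},\qquad K=2s(n+1)^\ell\,2^{\lambda(g+\ell)} .
\]

\begin{framed}
\noindent Subroutine $\Sub(\rho,k,g,\lambda)$

\noindent\textbf{Input:} $\rho,k,g,\lambda$ as in Lemma~\ref{lem:sub}, and access to $\IS$.\\
\textbf{Output:} A list of subsets of $\rho$.

\smallskip\noindent Perform $6(L+1)$ independent trials, and return the union of their outputs.
A trial grows a binary tree whose root is labelled $\rho$, as follows.
\begin{enumerate}
\item Query $\IS$ on the label of each node that is created.
\item If the answer is ``dependent'' and the node has depth less than $L$, give it two children.
Each child keeps each literal of its parent independently with probability $\pi$.
\item If more than $8(L+1)^2K$ nodes are created, abandon the trial. Otherwise output the labels
of the nodes at depth $L$.
\end{enumerate}
\end{framed}

The bound on the running time follows from step 3, since $L=O(n\log n)$ and $s\le2^\ell$. For the
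analysis, imagine that the random labels are drawn on the complete binary tree of depth $L$, so
that a trial explores part of this tree. We show that one trial outputs a member of $\calG$ with
probability at least $1/(4(L+1))$.

\paragraph{The term $T$ survives.}
If a node contains $T$, then each of its children contains $T$ independently with probability
$\pi^k=1/2$. Let $\sigma_i$ be the probability that some node at depth $i$ contains $T$. Then
$\sigma_0=1$ and
\[ \sigma_{i+1}=1-(1-\sigma_i/2)^2=\sigma_i-\sigma_i^2/4 . \]
The map $y\mapsto y-y^2/4$ is increasing on $[0,1]$, and
$\frac1{i+1}-\frac1{4(i+1)^2}\ge\frac1{i+2}$. By induction, $\sigma_i\ge1/(i+1)$.

Condition on the random choices for the literals of $T$, and suppose that some leaf contains $T$.
These choices determine the leftmost such leaf, and the choices for the other literals are
independent of them. So the label of this leaf is distributed as $\rho_{T,q}$ with
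$q=\pi^L\le2^{-\lambda}$. By (ii), it lies in $\calG$ with probability at least $1/2$. All
ancestors of the leaf contain $T$, so the oracle calls them dependent. Thus, with probability at
least $1/(2(L+1))$, a trial run without the limit in step 3 outputs a member of $\calG$.

\paragraph{The tree stays small.}
Fix a depth $i\le L$. The label $F$ of a node at this depth keeps each literal of $\rho$
independently with probability $\pi^i$. Suppose the oracle calls $F$ dependent. Then
$F\supseteq T'\setminus Z$ for some term $T'$ and some $Z\subseteq T'$ with $|Z|\le\ell$. This
forces $|T'\setminus\rho|\le\ell$, so (i) gives $|T'\setminus Z|\ge k-g-\ell$.

There are at most $s(n+1)^\ell$ pairs $(T',Z)$, and there are $2^i=\pi^{-ik}$ nodes at depth $i$.
So the expected number of nodes at depth $i$ that are called dependent is at most
\[
s(n+1)^\ell\,\pi^{-ik}\,\pi^{\,i\max\{0,\;k-g-\ell\}}
=s(n+1)^\ell\,2^{\,i\min\{1,\;(g+\ell)/k\}}\le K,
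\]
where the last step uses $i\le k\lambda+1$.

Without the limit in step 3, a trial therefore creates at most $1+2LK\le2(L+1)K$ nodes in
expectation. By Markov's inequality, it is abandoned with probability at most $1/(4(L+1))$.

\medskip
Subtracting the second probability from the first, a trial succeeds with probability at least
$1/(4(L+1))$. All $6(L+1)$ trials fail with probability at most $e^{-3/2}<1/4$. \qed

\section{Simulation of the oracle}\label{sec:sim}

\begin{proof}[Proof of Lemma~\ref{lem:sim}]
Draw $t=2n+2$ independent uniform points $y_1,\dots,y_t\in\{0,1\}^n$. For a restriction $\rho$,
the point $y_i[\rho]$ agrees with $\rho$ where $\rho$ is defined, and with $y_i$ elsewhere. Let
$\IS(\rho)$ be ``dependent'' exactly when $f(y_i[\rho])=1$ for all $i\in[t]$.

If $\rho$ contains a term, then all these points are positive. So the first condition of
validity always holds.

For the second, fix $\rho$ such that $|T\setminus\rho|>\ell$ for every term $T$. A term that
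contains the negation of a literal of $\rho$ is never satisfied by $y_i[\rho]$. Any other term
has more than $\ell$ literals on variables left free by $\rho$, so it is satisfied with
probability less than $2^{-\ell}$. Hence $\Pr[f(y_i[\rho])=1]\le s2^{-\ell}\le1/2$, and $\rho$ is
called dependent with probability at most $2^{-t}$. By a union bound over all restrictions, the
second condition fails with probability at most $3^n2^{-t}\le1/4$.
\end{proof}

The guarantee covers all restrictions at once. It is therefore unaffected by the way in which
later queries and counterexamples depend on the oracle.

\section{Lower bound}\label{sec:lower}

We now state the two assumptions of Theorem~\ref{thm:lower}.

\paragraph{Assumption A.}
There is a signature scheme for $\nu$-bit messages, running in time $\poly(\nu)$, with
deterministic stateless signing and verification, in which honest signatures always verify and
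the following holds for all large $\nu$. No circuit of size $\nu^{\log\nu}$, given the public key
and a signing oracle, outputs a valid signature of a message it did not submit with probability
more than $1/10$.

\paragraph{Assumption B.}
No algorithm running in time $\nu^{o(\log\nu)}$ learns every function that depends on
$\lceil\log\nu\rceil$ of its $\nu$ variables, from random examples under every distribution, to
error $1/10$ with probability $4/5$.

\medskip
Assumption A follows from the existence of one-way functions secure against subexponential-size
circuits \cite{Rom90,Gol04}. For the problem in Assumption B, the best algorithms known to us take
time $\nu^{\Theta(\log\nu)}$ even under the uniform distribution \cite{MOS04,Val15}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that an algorithm $\mathsf{Alg}$ learns $n$-term DNFs of spread $0$ with membership
queries, to error $1/10$ with probability $9/10$, in time $n^{o(\log n)}$. Let $J$ be an unknown
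function of $k=\lceil\log\nu\rceil\ge3$ of the variables $x_1,\dots,x_\nu$, with examples drawn
from a distribution $\mathcal D$. We learn $J$ without queries, following \cite{AK95}.

\emph{The formula.} Generate a key pair. Introducing one variable for each gate of the
verification circuit, build a 3-CNF $\psi(x,\sigma,z)$ of size $\poly(\nu)$ that is true exactly
when $\sigma$ is a valid signature of $x$ and $z$ lists the values of the gates. Define
\[ f(x,\sigma,z)=J(x)\vee\neg\psi(x,\sigma,z). \]
This is a DNF with $\poly(\nu)$ terms, each of length at most $k$. Replace each term of length
$j<k$ by its $2^{k-j}\le2\nu$ extensions to some $k-j$ further variables. The function is
unchanged, the spread is now $0$, and there are still $\poly(\nu)$ terms. After adding unused
variables, $f$ has $n=\poly(\nu)$ variables and at most $n$ terms.

Let $E(x)$ consist of $x$, its signature, the corresponding gate values, and zeros for the unused
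variables. Then $f(E(x))=J(x)$.

\emph{The simulation.} Run $\mathsf{Alg}$. When it asks for an example, draw $(x,J(x))$ and give
it $(E(x),J(x))$. When it makes a membership query $(x,\sigma,z)$, there are three cases.
\begin{itemize}
\item If $\psi(x,\sigma,z)=0$, answer $1$.
\item If $\psi(x,\sigma,z)=1$ and $x$ appeared in an earlier example, answer with the label of
that example.
\item Otherwise, halt.
\end{itemize}
If $\mathsf{Alg}$ outputs a circuit $H$, output $x\mapsto H(E(x))$. The total time is
$\nu^{o(\log\nu)}$.

\emph{The analysis.} Until the third case occurs, the simulation agrees with a run of
$\mathsf{Alg}$ on $f$ under the distribution of $E(x)$ for $x\sim\mathcal D$. In the third case,
$\sigma$ is a valid signature of a message that has not been signed.

Suppose the third case had probability more than $1/10$. By averaging, we could fix the labelled
examples and the coins of $\mathsf{Alg}$ so that this remains true. The simulation, with a signing
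oracle in place of the secret key, would then be a forging circuit of size $\nu^{o(\log\nu)}$.
This contradicts Assumption A for large $\nu$.

So with probability at least $9/10-1/10=4/5$, the output has error at most $1/10$ under
$\mathcal D$. This contradicts Assumption B.
\end{proof}

\end{document}
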